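# A short proof of square-root blow-up for the critical gKdV equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Manatova showed that the quintic gKdV equation has solutions, starting arbitrarily close to the ground state, which blow up at the rate $(T-t)^{-1/2}$ while the bubble escapes to infinity logarithmically. We give a short proof of this theorem, with any prescribed constant in the logarithmic law. The only results we quote are local well-posedness and the classical kernel and coercivity properties of the linearized operator.

## 1. Introduction

Consider the equation
$$u_t+(u_{xx}+u^5)_x=0,\qquad x\in\mathbb R, \tag{1}$$
and its ground state $Q(x)=(3\operatorname{sech}^2 2x)^{1/4}$, which solves $Q''+Q^5=Q$. We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and scalar product of $L^2(\mathbb R)$.

**Theorem.** *Let $c>0$ and $\delta>0$. There exist $T\in(0,\infty)$ and a solution $U\in C([0,T),H^1)$ of (1) such that $\|U(0)-Q\|_{H^1}\le\delta$ and*
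$$\|U_x(t)\|\sim \sqrt c\,\|Q'\|\,(T-t)^{-1/2}\qquad\text{as } t\uparrow T.$$
*There are continuous functions $\tilde\lambda>0$ and $\tilde\sigma$ such that, as $t\uparrow T$,*
$$\tilde\lambda^{1/2}\,U(t,\tilde\lambda\,\cdot+\tilde\sigma)\rightharpoonup Q\ \text{ in }H^1,\qquad \tilde\lambda\,\|U_x(t)\|\to\|Q'\|. \tag{2}$$
*Every pair of functions satisfying (2) obeys*
$$\tilde\sigma(t)\sim c\ln\frac1{T-t}.$$

The case $c=\frac12$ is the main theorem of Manatova [Man26].

### Previous results

Martel and Merle [MM02] proved that blow-up at slightly supercritical mass always has the form (2), up to sign. The following rates $(T-t)^{-\nu}$ are known to occur.

- The stable rate $\nu=1$, and all $\nu>\frac{11}{13}$: Martel, Merle and Raphaël [MMR14, MMR15].
- All $\nu\in(\frac12,1)$, and the threshold $\nu=\frac12$: Manatova [Man25, Man26].
- The rate $\nu=\frac25$, and all $\nu\in(\frac37,\frac12)$: Martel and Pilod [MP24, MP26].

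To our knowledge, [Man26] contains the only previous proof for $\nu=\frac12$. It propagates an exponential tail under the nonlinear flow and modulates three parameters. It controls the remainder with a weighted energy–virial functional, which rests on the virial spectral property [MM00, Proposition 4], together with a second, exponentially weighted functional. It ends with a topological shooting argument.

### What is new

Our proof needs none of these steps. We construct the solution starting from the singularity, with the following simplifications.

1. The tail is an explicit function of $x$ alone and is never evolved.
2. Only scale and position are modulated. Conservation of energy controls the third direction, and there is no shooting.
3. The remainder is estimated in the unweighted $H^1$ norm, with one functional. The quadratic form in its derivative reduces to three times the linearized energy, so no virial spectral property is needed.

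The cost is one second-order corrector and a short compactness argument. In particular, our initial data are not explicit.

The constant $c$ needs some care, because neither $c$ nor the condition $\|U(0)-Q\|_{H^1}\le\delta$ is scale invariant. With a purely exponential tail one starts from a soliton of small scale $\lambda_0$, and rescaling it to $Q$ divides $c$ by $\lambda_0$. We obtain both properties at once by letting the decay rate of the tail vary.

Several ideas are borrowed. Forcing the rate with a tail is due to [MMR15], and the exponential tail to [Man26]. The first-order ansatz, a tail multiplied by an odd bounded profile, is due to Martel and Pilod [MP24, MP26]. Construction by compactness goes back to Merle [Me90] and, for gKdV, to Martel [Ma05]. Correcting the energy by a small virial term in such constructions is due to Raphaël and Szeftel [RS11]; see [MP17, CM18] for KdV-type equations.

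## 2. Standard facts

Let $\mathcal S$ be the Schwartz class, and set
$$E(f)=\int\Big(\tfrac12 f'^2-\tfrac16f^6\Big),\qquad E'(f)=-f''-f^5,$$
$$\Lambda f=\tfrac12f+yf',\qquad Lf=-f''+f-5Q^4f .$$
Direct computation gives $E(Q)=0$, $E'(Q)=-Q$, $LQ'=0$, $L\Lambda Q=-2Q$ and $(Q,\Lambda Q)=0$. We quote two results.

**(A)** [KPV93, Section 2]. Equation (1) is locally well-posed in $H^k$ for every real $k>0$, in both time directions. The existence time is bounded below in terms of the $H^k$ norm of the data, the solution depends continuously on the data, and higher Sobolev regularity persists. Solutions in $H^1$ conserve $E$.

**(B)** [We85]; see [MMR14, Lemma 2.1]. The kernel of $L$ is $\mathbb RQ'$, and there is $\kappa>0$ such that for all $f\in H^1$,
$$(Lf,f)\ge\kappa\|f\|_{H^1}^2-\kappa^{-1}\big[(f,Q)^2+(f,\Lambda Q)^2+(f,y\Lambda Q)^2\big].$$

Suppose $h\in\mathcal S$ and $(h,Q')=0$. The Fredholm alternative gives a unique solution $f=L^{-1}h\in H^2$ of $Lf=h$ orthogonal to $Q'$. It has the parity of $h$, and it belongs to $\mathcal S$ because $f=(1-\partial_y^2)^{-1}(h+5Q^4f)$.

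**Lemma 1.**

(a) *There is an odd function $Z$ with $Z'\in\mathcal S$ and $(LZ)'=-\Lambda Q$.*

(b) *For every odd $A\in\mathcal S$ and every $e\in\mathbb R$, there is $Y\in\mathbb R+\mathcal S$ with $(LY)'=A$ and $(Y,Q)=e$.*

*Proof.* (a) Let $\rho=\int_0^y\Lambda Q$. The function $h=L\rho-\rho=-\rho''-5Q^4\rho$ is odd and Schwartz, and $(h,Q')=-(\rho,Q')=(\Lambda Q,Q)=0$. Then $Z=L^{-1}h-\rho$ satisfies $LZ=-\rho$.

(b) The function $\int_{-\infty}^yA$ is even and Schwartz. The function $Y_0=1+L^{-1}(5Q^4)$ satisfies $LY_0=1$, so
$$(Y_0,Q)=-\tfrac12(Y_0,L\Lambda Q)=-\tfrac12\int\Lambda Q=\tfrac14\int Q\neq0 .$$
Take $Y=L^{-1}\big(\int_{-\infty}^yA\big)$ plus a suitable multiple of $Y_0$. ∎

We write $z=Z(+\infty)$, so that $Z^2-z^2\in\mathcal S$.

## 3. The approximate solution

Equation (1) is invariant under $(t,x)\mapsto(-t,-x)$. We therefore construct a soliton that comes from $x=-\infty$ at time $0$ and widens as it moves to the right. Its scale $\lambda$ and position $\sigma$ will follow a prescribed curve $\sqrt\lambda=g(\sigma)$.

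### The tail

Let $N\ge1$ be large, and set
$$\alpha=\frac1{4cN},\qquad \theta(x)=N^2\ln\cosh\frac xN,\qquad g(x)=\sqrt\alpha\,e^{\theta(1)-\theta(x)},\qquad v=2g' .$$
All implicit constants below are independent of $N$.

Since $\theta'=N\tanh(x/N)$ and $0<\theta''\le1$, we have
$$\tanh|x|\le|\theta'|\le\sqrt{2\theta},\qquad \ln\cosh x\le\theta\le \tfrac12x^2,\qquad |\theta^{(k)}|\le C_k\quad(k\ge2).$$
It follows that, for every integer $k\ge0$,
$$|g^{(k)}|\le C_k(1+\theta)^{k/2}g,\qquad \|v\|_{H^k}\le C_k\sqrt\alpha. \tag{3}$$

The parameters will range over
$$\Omega=\big\{(\lambda,\sigma):\ \lambda>0,\ \ \sigma\le-1,\ \ \tfrac12\le g(\sigma)/\sqrt\lambda\le2\big\}.$$
On $\Omega$ we have $\lambda\le4\alpha$, so $\lambda$ is uniformly small for large $N$. We also have $\theta(\sigma)\lesssim|\ln\lambda|$. Define
$$p=\lambda^{1/2}v(\sigma),\qquad q=\lambda^{3/2}v'(\sigma),\qquad r=\lambda^{5/2}v''(\sigma),\qquad \mu=\lambda|\ln\lambda|,\qquad \omega=\lambda^{6/5}.$$
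By (3) and $\tanh1>\frac34$, on $\Omega$ we have
$$\tfrac34\lambda\le p\lesssim\mu,\qquad |q|\lesssim\mu^2,\qquad |r|\lesssim\mu^3,\qquad \mu^2\lambda^{-1/2}\lesssim\omega,\qquad \mu^3\lambda^{-1/2}\lesssim\omega^2 . \tag{4}$$
The remainder will have size $\omega$, and the error of the approximate solution will have size $\omega^2$.

We write $\mathcal O(b)$ for a function of $y$ whose $H^k$ norm is at most $C_kb$ for every $k$. This class is preserved by differentiation, and by multiplication by functions that are uniformly bounded together with each derivative. The ordinary symbol $O(b)$ denotes a number, or a function, bounded in absolute value by $Cb$.

By (3), the rescaled tail $F(y)=\lambda^{1/2}v(\sigma+\lambda y)$ satisfies
$$\|F^{(k)}\|\le C_k\sqrt\alpha\,\lambda^k,\qquad \|F^{(k)}\|_{L^\infty}\le C_k\lambda^{k+1/2}. \tag{5}$$
Since $F(0)=p$, $F'(0)=q$ and $\lambda^{5/2}+\mu^3\lesssim\omega^2$, Taylor's formula gives, for each fixed $f\in\mathcal S$,
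$$\begin{gathered}
Ff=(p+qy)f+\mathcal O(\omega^2),\qquad F'f=qf+\mathcal O(\omega^2),\qquad F''f=\mathcal O(\omega^2),\\
F^2f=p^2f+\mathcal O(\omega^2),\qquad F^3f=\mathcal O(\omega^2).
\end{gathered} \tag{6}$$
Replacing $f$ by $(1+y^2)f$ shows that these errors are also $O(\omega^2)$ in $L^1$.

### The profile

The functions
$$A_1=10(Q^3Z^2)'-yZ',\qquad A_2=y\Lambda Q+3Z''+5Q^4Z$$
are odd and Schwartz. Set
$$e_1=\tfrac12\int\big(Z'^2-5Q^4Z^2\big),\qquad e_2=-(yQ,Z),$$
and let $Y_i$ be given by Lemma 1(b) for the pair $(A_i,e_i)$. Fix $\chi\in C_c^\infty(\mathbb R,[0,1])$ equal to $1$ on $[-1,1]$. Our profile is
$$W=W_0+G,\qquad W_0=Q+FZ,\qquad G=\chi(\lambda y)\,(p^2Y_1+qY_2).$$

For a function $f$ of $y$, write $f^\flat(x)=\lambda^{-1/2}f\big(\frac{x-\sigma}\lambda\big)$. The approximate solution is $V_{\lambda,\sigma}=W^\flat$. It depends smoothly on $(\lambda,\sigma)$ in every $H^k$, and
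$$\lambda\partial_\lambda V=-X_1^\flat,\qquad \lambda\partial_\sigma V=-X_2^\flat,$$
where
$$X_1=\Lambda W-\lambda\partial_\lambda W,\qquad X_2=W_y-\lambda\partial_\sigma W .$$

In the time variable given by $ds=dt/\lambda^3$, the intended motion is $\lambda_s=p\lambda$, $\sigma_s=\lambda$. This motion preserves $\sqrt\lambda-g(\sigma)$. Along it, the failure of $V$ to solve (1) is measured by
$$\Psi=pX_1+X_2+\partial_yE'(W).$$

**Lemma 2.** *The following hold uniformly on $\Omega$.*

(a) *We have the expansions*
$$\begin{aligned}
X_1&=\Lambda Q+p\,yZ'+\mathcal O(\omega), & X_2&=Q'+pZ'+\mathcal O(\omega),\\
W^4&=Q^4+4pQ^3Z+\mathcal O(\omega), & E'(W)&=-Q-p(Z''+5Q^4Z)+\mathcal O(\omega).
\end{aligned}$$

(b) $\|W-Q\|_{H^1}\lesssim\sqrt\alpha$, $\ \|W_y-Q'\|\lesssim\mu$, $\ W=Q+O(\sqrt\lambda)$, *and* $X_2=W_y+O(\omega)$.

(c) $\Psi=\mathcal O(\omega^2)$.

(d) $E(W)=\lambda^2E(zv)+O(\omega^2)$.

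*Proof.* We have $\lambda\partial_\lambda(p,q)=(\frac12p,\frac32q)$ and $\lambda\partial_\sigma(p,q)=(q,r)$. The support of $G$ has length $O(1/\lambda)$. Hence
$$G,\ \Lambda G,\ \lambda\partial_\lambda G=\mathcal O(\mu^2\lambda^{-1/2}),\qquad \lambda\partial_\sigma G=\mathcal O(\mu^3\lambda^{-1/2}). \tag{7}$$

*(a) and (b).* By (4) and (7), $G$ contributes $\mathcal O(\omega)$ to each quantity. Since $\lambda\partial_\lambda F=\Lambda F$ and $\lambda\partial_\sigma F=F'$, the contributions of $W_0$ to $X_1$ and $X_2$ are exactly
$$\Lambda Q+FyZ'\qquad\text{and}\qquad Q'+FZ'. \tag{8}$$
Now expand, and apply (6) to every term with a Schwartz factor. The other terms in (a) are $F^4Z^4$, $F''Z$ and $F^5Z^5$, which are $\mathcal O(\lambda^{3/2})$ by (5). This proves (a), for $W_0$ as well as for $W$. Part (b) follows from (5), (6) and (8).

*(c).* Let $\Psi_0$ be defined like $\Psi$, with $W_0$ in place of $W$. By (8), $Q''+Q^5=Q$ and $(LZ)'=-\Lambda Q$,
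$$\begin{aligned}
\Psi_0={}&(p-F)\Lambda Q+pFyZ'-F'(3Z''+5Q^4Z)-3F''Z'-F'''Z\\
&-\big(10Q^3F^2Z^2+10Q^2F^3Z^3+5QF^4Z^4+F^5Z^5\big)'.
\end{aligned}$$
The only terms without a Schwartz factor are $F'''Z$ and $5F^4F'Z^5$, which are $\mathcal O(\lambda^3)$. Thus (6) gives
$$\Psi_0=-p^2A_1-qA_2+\mathcal O(\omega^2).$$
Next,
$$\Psi-\Psi_0=(LG)'+p(\Lambda G-\lambda\partial_\lambda G)-\lambda\partial_\sigma G-\big(W^5-W_0^5-5Q^4G\big)'.$$
All terms on the right except the first are $\mathcal O(\omega^2)$, by (4), (7) and $W_0^4-Q^4=\mathcal O(\mu)$. Finally, $\partial_y[\chi(\lambda y)]=\mathcal O(\lambda^{1/2})$, and $(1-\chi(\lambda y))f=\mathcal O(\lambda)$ for $f\in\mathcal S$. Therefore
$$(LG)'=p^2A_1+qA_2+\mathcal O(\mu^2\lambda^{1/2}).$$
Since $\mu^2\lambda^{1/2}\lesssim\omega^2$, this proves (c).

*(d).* Using (6), $E(Q)=0$, $(Q,Z)=0$ and $Z^2-z^2\in\mathcal S$, we find
$$\begin{aligned}
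E(W_0)&=E(FZ)-(Q,FZ)-\tfrac52\int Q^4F^2Z^2+O(\omega^2)\\
&=E(zF)+e_1p^2+e_2q+O(\omega^2).
\end{aligned}$$
By scaling, $E(zF)=\lambda^2E(zv)$. Since $E'(W_0)=-Q+\mathcal O(\mu)$, (4) and (7) give
$$E(W)-E(W_0)=-(Q,G)+O(\omega^2)=-e_1p^2-e_2q+O(\omega^2).$$
Adding the two expansions proves (d). ∎

### The weight

Set
$$a=1+v(\sigma)\tanh(\sqrt\lambda\,y),\qquad \zeta=\operatorname{sech}(\sqrt\lambda\,y),\qquad L_W=-\partial_y^2+a-5W^4 .$$
The weight $a$ is a bounded version of $1+py$. More precisely, for each fixed $f\in\mathcal S$,
$$a_y=p\zeta^2,\qquad |a-1|\lesssim\mu\lambda^{-1/2},\qquad |a_{yyy}|\lesssim\mu\lambda,\qquad af=(1+py)f+\mathcal O(\mu\lambda). \tag{9}$$

**Lemma 3.** $L_WX_1=2E'(W)+\mathcal O(\omega)$ *and* $L_WX_2=-\frac p2Q+\mathcal O(\omega)$.

*Proof.* By (9) and Lemma 2(a),
$$\begin{aligned}
L_WX_1&=-2Q+p\big[L(yZ')+(y-20Q^3Z)\Lambda Q\big]+\mathcal O(\omega),\\
L_WX_2&=p\big[L(Z')+(y-20Q^3Z)Q'\big]+\mathcal O(\omega).
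\end{aligned}$$
The equation $(LZ)'=-\Lambda Q$ reads $L(Z')=-\Lambda Q+20Q^3Q'Z$. Also $L(yZ')=yL(Z')-2Z''$. So the first bracket equals $-2(Z''+5Q^4Z)$ and the second equals $-\frac12Q$. Compare with the expansion of $E'(W)$ in Lemma 2(a). ∎

## 4. The uniform estimate

Let $\tau(\sigma)=\int_{-\infty}^\sigma g^4$. This is the time at which the intended motion reaches $\sigma$. For an integer $n\ge2$, let $u_n$ be the solution of (1) with
$$u_n(t_n)=V_{g(-n)^2,\,-n},\qquad t_n=\tau(-n).$$
By (A), $u_n$ is $C^1$ in time with values in every $H^k$. This justifies the computations below.

**Proposition 4.** *Let $N$ be large enough. For every $n\ge2$, the solution $u_n$ exists on an interval $[t_n,T_n]$ on which $u_n=(W+\varepsilon)^\flat$, for a $C^1$ curve $(\lambda,\sigma)$ in $\Omega$ with $\sigma(T_n)=-1$. On this interval,*
$$\|\varepsilon\|_{H^1}\le\omega,\qquad \frac{g(\sigma)}{\sqrt\lambda}=1+O(\lambda^{1/5}),\qquad \frac{\tau(\sigma)}t=1+O(\lambda^{1/5}), \tag{10}$$
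*with constants independent of $n$ and $N$.*

*Proof.* Write $u=u_n$ and $\eta=u-V=\varepsilon^\flat$. Consider a time interval starting at $t_n$ on which there is a $C^1$ curve $(\lambda,\sigma)$, starting at $(g(-n)^2,-n)$, such that
$$(\lambda,\sigma)\in\Omega,\qquad (\varepsilon,\Lambda Q)=(\varepsilon,y\Lambda Q)=0,\qquad \|\varepsilon\|_{H^1}\le\omega. \tag{11}$$
Steps 1–3 derive estimates on any such interval. Step 4 shows that the interval extends until $\sigma=-1$.

**Step 1: the parameters.** Let $s=\int_{t_n}^t\lambda^{-3}\,dt'$, and set
$$m_1=\frac{\lambda_s}\lambda-p,\qquad m_2=\frac{\sigma_s}\lambda-1,\qquad X=(p+m_1)X_1+(1+m_2)X_2 .$$
At fixed $x$, we have $V_s=-X^\flat$ and $u_s=\big(\partial_yE'(W+\varepsilon)\big)^\flat$. Hence
$$\eta_s=(R_y+\Sigma)^\flat,\qquad \Sigma=\Psi+m_1X_1+m_2X_2, \tag{12}$$
where
$$R=E'(W+\varepsilon)-E'(W)=-\varepsilon_{yy}-5W^4\varepsilon-\Gamma,\qquad \Gamma=(W+\varepsilon)^5-W^5-5W^4\varepsilon .$$
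By the Sobolev inequality, $|\varepsilon|\lesssim\omega$. Thus $\Gamma=10W^3\varepsilon^2+O(|\varepsilon|^3)$ and $\|\Gamma\|\lesssim\omega^2$.

Differentiate the relation $(\eta,f^\flat)=0$ for $f=\Lambda Q$ and for $f=y\Lambda Q$. This gives
$$\begin{aligned}
&m_1\big[(X_1,f)-(\varepsilon,\Lambda f)\big]+m_2\big[(X_2,f)-(\varepsilon,f')\big]\\
&\qquad=(R+\varepsilon,f')+p(\varepsilon,\Lambda f)-(\Psi,f)=O(\omega).
\end{aligned} \tag{13}$$
By parity and $(Q',y\Lambda Q)=\|\Lambda Q\|^2$, the matrix of this system is $\|\Lambda Q\|^2I+O(\mu)$. Therefore
$$|m_1|+|m_2|\lesssim\omega .$$
By (4), it follows that $\sigma_s>0$ and $\lambda_s\ge\frac12\lambda^2$. In particular,
$$\int_0^s\lambda^{1+\gamma}\,ds'\le\frac2\gamma\,\lambda(s)^\gamma\qquad(\gamma>0). \tag{14}$$

Since $v=2g'$,
$$\big(\sqrt\lambda-g(\sigma)\big)_s=\tfrac12\sqrt\lambda\,(m_1-pm_2)=O(\lambda^{17/10}).$$
By (14), $\sqrt\lambda-g(\sigma)=O(\lambda^{7/10})$, which is the second estimate in (10). Consequently,
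$$\frac{d}{dt}\tau(\sigma)=g(\sigma)^4\lambda^{-2}(1+m_2)=1+O(\lambda^{1/5}).$$
As $\lambda$ is increasing and $\tau(\sigma)=t$ initially, the third estimate in (10) follows.

**Step 2: the direction $Q$.** Conservation of energy and Lemma 2(d) at time $t_n$ give
$$E(u)=E(zv)+O\big(\lambda(t_n)^{2/5}\big).$$
Since $\lambda$ is increasing, a second use of Lemma 2(d) gives
$$E(W+\varepsilon)=\lambda^2E(u)=E(W)+O(\omega^2).$$
The quantity
$$K=E(W+\varepsilon)-E(W)-(E'(W),\varepsilon)=\tfrac12\int\big(\varepsilon_y^2-5W^4\varepsilon^2\big)+O(\omega^3)$$
is also $O(\omega^2)$. Using $E'(W)=-Q+\mathcal O(\mu)$, we conclude that
$$(E'(W),\varepsilon)=O(\omega^2),\qquad (Q,\varepsilon)=O(\mu\omega). \tag{15}$$

**Step 3: the energy inequality.** Let $J=\frac12\int a\varepsilon^2$ and $\mathcal H=K+J$. We claim that
$$\lambda^2\big(\lambda^{-2}\mathcal H\big)_s\le C\omega^3 . \tag{16}$$

*The derivative of $K$.* In the original variables,
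$$\lambda^{-2}K=E(V+\eta)-E(V)-(E'(V),\eta).$$
By (12) and $V_s=-X^\flat$,
$$\lambda^2(\lambda^{-2}K)_s=(R,R_y+\Sigma)+(\Gamma,X).$$
Here $(R,R_y)=0$. Lemma 2 gives $X=W_y+p\Lambda Q+O(\omega)$ and $p(W-Q)=O(\omega)$. Hence
$$\lambda^2(\lambda^{-2}K)_s=(R,\Sigma)+10\int W^3W_y\,\varepsilon^2+10p\int Q^3\Lambda Q\,\varepsilon^2+O(\omega^3). \tag{17}$$

*The derivative of $J$.* In the original variables, $J=\frac12\int a\eta^2\,dx$ with $a=1+v(\sigma)\tanh\frac{x-\sigma}{\sqrt\lambda}$. At fixed $x$,
$$a_s=v'(\sigma)\,\sigma_s\tanh(\sqrt\lambda\,y)-p\zeta^2\Big(\frac{\sigma_s}\lambda+\frac{\lambda_s}{2\lambda}\,y\Big)=-p\zeta^2+O(\omega),$$
by (4) and $|y|\zeta^2\lesssim\lambda^{-1/2}$. Similarly, $\frac{\lambda_s}{\lambda}a=p+O(\omega)$ by (9). Thus
$$\lambda^2(\lambda^{-2}J)_s=(a\varepsilon,R_y+\Sigma)-\frac p2\int(2+\zeta^2)\varepsilon^2+O(\omega^3).$$
Integration by parts gives
$$(a\varepsilon,R_y)=-\frac32\int a_y\varepsilon_y^2+\int\Big(\frac12a_{yyy}+\frac52a_yW^4-10aW^3W_y\Big)\varepsilon^2+\big((a\varepsilon)_y,\Gamma\big).$$
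The last term is $O(\omega^3)$. By (4), (9) and $W^4=Q^4+\mathcal O(\mu)$,
$$a_{yyy}=O(\omega),\qquad a_yW^4=pQ^4+O(\omega),\qquad (a-1)W^3W_y=p\,yQ^3Q'+O(\omega).$$
Therefore
$$\begin{aligned}
\lambda^2(\lambda^{-2}J)_s={}&(a\varepsilon,\Sigma)-10\int W^3W_y\,\varepsilon^2\\
&-\frac p2\int\Big[3\zeta^2\varepsilon_y^2+\big(2+\zeta^2-5Q^4+20yQ^3Q'\big)\varepsilon^2\Big]+O(\omega^3).
\end{aligned} \tag{18}$$

*The cancellation.* Add (17) and (18). The terms in $W^3W_y$ cancel. So do the terms in $yQ^3Q'$, because $Q^3\Lambda Q=\frac12Q^4+yQ^3Q'$. Since $R+a\varepsilon=L_W\varepsilon-\Gamma$, we obtain
$$\lambda^2(\lambda^{-2}\mathcal H)_s=(L_W\varepsilon-\Gamma,\Sigma)-\frac p2B+O(\omega^3), \tag{19}$$
where
$$B=\int\Big[3\zeta^2\varepsilon_y^2+\big(2+\zeta^2-15Q^4\big)\varepsilon^2\Big].$$

For the first term in (19), we use $\Psi=\mathcal O(\omega^2)$, $\Sigma=\mathcal O(\omega)$, Lemma 3, and then (15):
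$$(L_W\varepsilon-\Gamma,\Sigma)=2m_1(E'(W),\varepsilon)-\tfrac12p\,m_2(Q,\varepsilon)+O(\omega^3)=O(\omega^3).$$

For the second term, observe that $B$ would equal $3(L\varepsilon,\varepsilon)$ if $\zeta$ were $1$. We have
$$2+\zeta^2\ge3\zeta^2,\qquad 0\le1-\zeta\le\lambda y^2,\qquad |\zeta_{yy}|\le\lambda,$$
and
$$\int\zeta^2\varepsilon_y^2=\int\big((\zeta\varepsilon)_y\big)^2+\int\zeta\zeta_{yy}\,\varepsilon^2 .$$
It follows that
$$B\ge3\big(L(\zeta\varepsilon),\zeta\varepsilon\big)-C\lambda\omega^2 .$$
By (11) and (15), the scalar products of $\zeta\varepsilon$ with $Q$, $\Lambda Q$ and $y\Lambda Q$ are $O(\mu\omega)$. So (B) gives $B\ge-C\lambda\omega^2$. Since $p>0$ and $p\lambda\lesssim\omega$, (19) implies (16).

**Step 4: closing the estimate.** Initially $\mathcal H=0$. Since $\lambda^{-2}\omega^3=\lambda^{8/5}$, (16) and (14) give
$$\mathcal H\le C\lambda^{13/5}=C\lambda^{1/5}\omega^2 .$$
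On the other hand, $2\mathcal H=(L\varepsilon,\varepsilon)+O(\mu\lambda^{-1/2}\omega^2)$ by (9) and Lemma 2(a). Then (B), (11) and (15) yield
$$\|\varepsilon\|_{H^1}^2\lesssim\lambda^{1/5}\omega^2.$$
Recall that $\lambda\le4\alpha$. For $N$ large, independently of $n$, we have shown that (11) implies
$$\|\varepsilon\|_{H^1}\le\tfrac12\omega,\qquad \tfrac23\le g(\sigma)/\sqrt\lambda\le\tfrac32,\qquad \tfrac12t\le\tau(\sigma)\le2t. \tag{20}$$

The matrix in (13) is $\lambda$ times the Jacobian of the two orthogonality conditions with respect to $(\lambda,\sigma)$. By the implicit function theorem, (11) therefore holds on some interval starting at $t_n$. Let $T_n$ be the endpoint of the maximal such interval.

By (20), $T_n\le2\tau(-1)$. The parameters are increasing, so they converge to a point of $\Omega$ as $t\uparrow T_n$. Also $u$ stays bounded in $H^1$, so it extends beyond $T_n$ by (A). Hence (11) and (20) hold at $T_n$. If $\sigma(T_n)<-1$, the implicit function theorem and (20) would extend (11) beyond $T_n$. Thus $\sigma(T_n)=-1$. ∎

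## 5. Proof of the theorem

Fix $N$ as in Proposition 4, and denote the parameters of $u_n$ by $(\lambda_n,\sigma_n)$. We have $t_n\to0$. By (20), we may pass to a subsequence along which $T_n\to\bar T\in(0,\infty)$. Step 1 and (20) also give two facts.

- $\lambda_n(t)\to0$ as $t\to0$, uniformly in $n$.
- Given $t_*>0$, for $t\ge t_*$ the parameters are uniformly Lipschitz and stay in a compact subset of $\Omega$ independent of $n$. In particular, $\|u_n(t)\|_{H^1}\le C(N,t_*)$ for these times.

**Compactness.** Let $\psi=1-\chi(x/M)$ with $M\ge1$, and fix $t_*\in(0,\bar T)$. For $t\ge t_*$,
$$\Big|\frac d{dt}\int\psi u_n^2\Big|=\Big|\int\psi'\Big(\frac53u_n^6-3(\partial_xu_n)^2\Big)+\int\psi'''u_n^2\Big|\le\frac{C(N,t_*)}M .$$
By (10), $u_n(t_*)$ lies within $\lambda_n(t_*)^{6/5}$ of a fixed compact subset of $L^2$. Hence
$$\limsup_{M\to\infty}\,\limsup_{n\to\infty}\int\psi\,u_n(T_n)^2\le\limsup_{n\to\infty}\lambda_n(t_*)^{12/5}.$$
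Letting $t_*\to0$ shows that the left side vanishes. The sequence $u_n(T_n)$ is also bounded in $H^1$. By Rellich's theorem and interpolation, a subsequence converges in $H^{1/2}$ to some $\varphi\in H^1$.

Let $u$ be the solution of (1) with $u(\bar T)=\varphi$. Apply (A) in $H^{1/2}$, using the uniform bounds above. It shows that $u$ exists on $(0,\bar T]$, and that for each $t$ in this interval,
$$u_n(t+T_n-\bar T)\to u(t)\quad\text{in $H^{1/2}$, hence weakly in $H^1$}.$$
By persistence of regularity, $u\in C((0,\bar T],H^1)$.

By the Arzelà–Ascoli theorem, the correspondingly shifted parameters converge, along a subsequence, to a continuous curve $(\lambda,\sigma):(0,\bar T]\to\Omega$ with $\sigma(\bar T)=-1$. The estimates (10) pass to the limit. By Lemma 2(b), the function $w(t,y)=\lambda^{1/2}u(t,\sigma+\lambda y)$ therefore satisfies
$$\|w-Q\|_{H^1}\lesssim\sqrt\alpha,\qquad \|w_y-Q'\|\lesssim\lambda|\ln\lambda| . \tag{21}$$

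**Asymptotics.** As $x\to-\infty$, we have $g(x)^4\sim C_Ne^{4Nx}$ for some $C_N>0$, and hence $\tau(x)\sim g(x)^4/(4N)$. As $t\downarrow0$, (10) gives $\sigma\to-\infty$, $\lambda\to0$, $\tau(\sigma)\sim t$ and $\lambda^2\sim g(\sigma)^4$. Thus
$$\lambda(t)^2\sim4Nt,\qquad \sigma(t)\sim\frac{\ln t}{4N}. \tag{22}$$

**Reversing time and rescaling.** Set $T=\bar T/\alpha^3$. For $0\le t<T$, let $t'=\alpha^3(T-t)$ and define
$$U(t,x)=\alpha^{1/2}u(t',-1-\alpha x),\qquad \tilde\lambda(t)=\frac{\lambda(t')}\alpha,\qquad \tilde\sigma(t)=-\frac{1+\sigma(t')}\alpha .$$
Then $U\in C([0,T),H^1)$ solves (1), and
$$\tilde\lambda^{1/2}\,U(t,\tilde\lambda y+\tilde\sigma)=w(t',-y).$$

At $t=0$ we have $\tilde\sigma=0$. Since $g(-1)^2=\alpha$, (10) gives $\tilde\lambda(0)=1+O(\alpha^{1/5})$. As $Q$ is even, (21) yields
$$\|U(0)-Q\|_{H^1}\lesssim\alpha^{1/5},$$
which is at most $\delta$ for $N$ large.

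As $t\uparrow T$, (21) shows that $w$ is bounded in $H^1$ and that $w_y\to Q'$ in $L^2$. This gives (2). Since $4N\alpha=1/c$, (22) becomes
$$\tilde\lambda(t)^2\sim\frac{T-t}c,\qquad \tilde\sigma(t)\sim c\ln\frac1{T-t}.$$
In particular, $\|U_x(t)\|\sim\sqrt c\,\|Q'\|\,(T-t)^{-1/2}$.

Finally, let $(\hat\lambda,\hat\sigma)$ be any other pair satisfying (2). Then $\hat\lambda\sim\tilde\lambda$. If $|\hat\sigma-\tilde\sigma|/\tilde\lambda\to\infty$ along a sequence $t\uparrow T$, the strong convergence $w_y\to Q'$ would force the derivative of $\hat\lambda^{1/2}U(t,\hat\lambda\,\cdot+\hat\sigma)$ to tend weakly to $0$ along that sequence. This contradicts (2). Hence $\hat\sigma-\tilde\sigma=O(\tilde\lambda)\to0$, and $\hat\sigma$ obeys the same law. ∎
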